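# A short proof that R(C_k, H) ≤ (k−1)e(H) + 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cambie and Freschi proved that $R(C_k,H)\le (k-1)m+1$ for every $k\ge3$ and every graph $H$ with $m$ edges and no isolated vertices. We give a short, elementary proof. For all $k\ge4$, a single argument of less than a page, quoting no other result, gives the stronger statement that $R(C_k,H)\le |V(H)|+(k-2)e(H)$ for every graph $H$. The case $k=3$ is the classical theorem of Sidorenko and of Goddard and Kleitman, and we include a short proof of it as well.

## 1. Introduction

The Ramsey number $R(F,H)$ is the least $N$ such that every red–blue colouring of the edges of $K_N$ contains a red $F$ or a blue $H$. We give a new proof of the following theorem.

**Theorem 1** (Cambie and Freschi [1]). *Let $k\ge3$, and let $H$ be a graph with $m$ edges and no isolated vertices. Then*
$$R(C_k,H)\le (k-1)m+1.$$

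Since $R(C_k,K_2)=k$, the best constant in $R(C_k,H)\le c_km$ is therefore $c_k=k$. This answers a question of Erdős, Faudree, Rousseau and Schelp [3].

**Previous work.** The case $k=3$ was conjectured by Harary and proved independently by Sidorenko [10] and by Goddard and Kleitman [4]. When $m$ is large in terms of $k$, the sharper bound $2m+\lfloor (k-1)/2\rfloor$ holds. The proof of that bound was completed by Cambie, Freschi, Morawski, Petrova and Pokrovskiy [2].

To our knowledge, the only earlier proof of Theorem 1 for all $k$ and $m$ is the one in [1]. It has three parts.

- For $k=3$ it quotes [4, 10].
- For $k=4,5,6$ it quotes three theorems from Jayawardene's thesis [6] and four exact Ramsey numbers.
- For $k\ge7$ it combines a bound on $R(P_k,H)$ derived from a theorem of Häggkvist [5], a case analysis of paths in second neighbourhoods, an edge count using colour-critical subgraphs, and a random bipartition of $H$.

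**What is new.** We replace the last two parts by one direct argument that uses none of those ingredients. It proves more.

**Theorem 2.** *Let $k\ge4$, and let $H$ be any graph with $n$ vertices and $m$ edges. Then*
$$R(C_k,H)\le n+(k-2)m.$$

For connected $H$, this improves the bound of Theorem 1 by $m-n+1$. The idea is to split a large red neighbourhood greedily into longest red paths and keep both ends of each path. The red edges among the kept vertices form a matching, and $H$ can be placed so as to avoid this matching.

Section 2 proves Theorem 2, and Section 3 deduces Theorem 1 for $k\ge4$. A reader who accepts the classical triangle case, as [1] does, can stop there. Section 4 proves the triangle case too. The only graph-theoretic result we use without proof is König's edge-colouring theorem, and it appears only in Section 4.

**Credit for ideas.** Deleting a vertex of minimum degree is the standard first step in this subject [1, 2, 4, 10]. The exchange in Step 3 of Section 2 is the simplest case of the Sauer–Spencer packing argument [9]. The outline of Section 4 is adapted from Goddard and Kleitman [4], and we claim no new method there.

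Throughout, $d(u)$ is the degree of $u$ in $H$, and $\delta$ and $\Delta$ are the minimum and maximum degrees of $H$.

## 2. Proof of Theorem 2

Put $r=k-2\ge2$ and $N=n+rm$. We use induction on $n$; the case $n=1$ is trivial. Suppose that a colouring of $K_N$ has no red $C_k$ and no blue $H$. By induction, for each vertex $u$ of $H$,
$$\text{every set of } N-1-r\,d(u) \text{ vertices contains a blue } H-u. \tag{1}$$
Let $v$ be a vertex of maximum red degree, and call this degree $D$.

**Step 1. We have $D>r\Delta$ and $D>rn/2$.**

First let $u$ have degree $\Delta$. The $N-1-D$ blue neighbours of $v$ contain no blue $H-u$, since $v$ would complete it to a blue $H$. So (1) gives $D>r\Delta$.

Now let $u$ have degree $\delta$, and fix a blue copy of $H-u$. None of the $rm+1$ vertices outside this copy can serve as $u$. Hence each of them has a red edge to the image of one of the $\delta$ neighbours of $u$. Thus $\delta D>rm\ge r\delta n/2$, which forces $\delta>0$ and $D>rn/2$.

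**Step 2. There is a set $Q$ of more than $\max\{n,2\Delta\}$ vertices in which the red edges form a matching.**

Let $S$ be the red neighbourhood of $v$. Every red path in $S$ has at most $r$ vertices, because a path on $r+1=k-1$ vertices would form a red $C_k$ with $v$.

Partition $S$ into red paths by repeatedly removing a longest red path from what remains; a single vertex counts as a path. Let $Q$ be the set of ends of these paths. An end of a path has no red neighbour on any later path, since otherwise its own path could have been extended. So every red edge inside $Q$ joins the two ends of one path, and these edges form a matching.

Each path contributes to $Q$ either its only vertex or two of its at most $r$ vertices. As $r\ge2$, this is always at least a $2/r$ fraction of the path. By Step 1,
$$|Q|\ge 2D/r>\max\{n,2\Delta\}.$$

**Step 3. The set $Q$ contains a blue $H$.**

Add isolated vertices to $H$ until it has $|Q|$ vertices. Place it on $Q$ so that as few of its edges as possible are red. Suppose that some edge $xy$ of $H$ is red.

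Among the $|Q|-2>2(\Delta-1)$ vertices of $Q\setminus\{x,y\}$, at most $\Delta-1$ are $H$-neighbours of $y$. At most $\Delta-1$ are joined by a red edge to an $H$-neighbour of $x$. Choose a vertex $z\in Q\setminus\{x,y\}$ of neither kind, and let $z'$ be its red neighbour in $Q$, if it has one.

Exchange the positions of $x$ and $z$. The only red edges affected are those at these two positions. They now carry the pairs $zy$ and (if $z'$ exists) $xz'$, and neither pair is an edge of $H$. So fewer edges of $H$ are red, contrary to the choice of the placement.

Hence the placement is a blue copy of $H$. This contradiction proves Theorem 2. ∎

**Remark.** We used only that no red neighbourhood contains a red path on $k-1$ vertices. So Theorem 2 remains true with $C_k$ replaced by the fan on $k$ vertices, that is, a path on $k-1$ vertices together with a vertex joined to all of them.

## 3. Deduction of Theorem 1 for k ≥ 4

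For any $k\ge3$, *the bound of Theorem 1 holds for $H$ if it holds for each component of $H$.* To see this, let the components be $H_1,\dots,H_p$, where $H_i$ has $m_i\ge1$ edges. Take a colouring of $K_{(k-1)m+1}$ with no red $C_k$, and embed the components in blue one after another. Each $H_i$ occupies at most $m_i+1\le(k-1)m_i$ vertices. So at least $(k-1)m_j+1$ vertices are still unused when we come to $H_j$, which is enough.

If $H$ is connected then $n\le m+1$, so for $k\ge4$ Theorem 2 gives
$$R(C_k,H)\le n+(k-2)m\le(k-1)m+1. \qquad ∎$$

## 4. The classical case k = 3

Suppose that $R(C_3,H)\le2m+1$ fails, and take a counterexample $H$ with the fewest edges. Let $H$ have $n$ vertices. By Section 3 it is connected, so $n\le m+1$. Fix a colouring of $K_{2m+1}$ with no red triangle and no blue $H$. By minimality, every graph with fewer than $m$ edges and at most $n$ vertices has a blue copy, since its isolated vertices can be placed last.

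Let $v$ have maximum red degree $D$. Its red neighbourhood $T$ is a blue clique, so $D<n$. Put
$$s=n-D\ge1,\qquad h=2m-\delta n\ge0,\qquad w=2m-\delta D=h+\delta s.$$
Deleting a vertex of degree $\delta$, as in Step 1 above, gives $\delta D\ge(2m+1)-(n-1)$. That is,
$$w\le n-2. \tag{2}$$
It follows that $\delta\ge2$, since $\delta=1$ would give $w=2m-D\ge n-1$.

Let $L$ be the set of vertices of degree $\delta$ in $H$, and let $\ell=|L|$. We will find a blue $H$ with $s$ vertices of $L$ outside $T$ and all other vertices in $T$.

**Step A. The set $L$ is independent.**

Suppose that $u_1,u_2\in L$ are adjacent. Contract the edge $u_1u_2$ and take a blue copy of the resulting simple graph, with the contracted vertex at $z$. For $i=1,2$, consider the vertices outside this copy that are joined in blue to the images of all $\delta-1$ other neighbours of $u_i$. There are at least
$$2m+2-n-(\delta-1)D\ \ge\ 2m+2-\delta n\ \ge\ 2$$
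of them. So we can choose one such vertex $z_i$ for each $i$, with $z_1\ne z_2$. There is no red triangle, so one of the pairs $(z_1,z_2)$, $(z_1,z)$, $(z,z_2)$ is a blue edge. Placing $(u_1,u_2)$ on that pair gives a blue $H$, a contradiction.

**Step B. We have $w\min\{w,\ell\}\ge\delta ns$.**

Since $h=\sum_u(d(u)-\delta)$, we have $\ell\ge n-h$. By (2),
$$w\ell\ge w(n-h)=\delta ns+h(n-w)\ge\delta ns.$$
Since $L$ is independent, $2\delta(n-h)\le2\delta\ell\le2m=\delta n+h$. Thus $\delta n\le(2\delta+1)h\le4\delta h$, and so
$$w^2=(h+\delta s)^2\ge4\delta hs\ge\delta ns.$$

**Step C. Embedding $H$.**

By Step B and (2), $\ell\ge s$. Hence $H-L$ has $n-\ell\le D$ vertices. These include all $\delta$ neighbours of any vertex of $L$, so $D\ge2$.

Let $X$ be the set of vertices outside $T\cup\{v\}$, and put
$$q=|X|=w+(\delta-1)D\le\delta n,\qquad b=q-(D-1)\ge w.$$
Each $a\in T$ is joined to $v$ in red, so it has at most $D-1$ red neighbours in $X$. Choose a set $B_a\subseteq X$ of exactly $b$ blue neighbours of $a$.

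For $x\in X$, let $c_x$ be the number of sets $B_a$ containing $x$. The average of the $c_x$ is $Db/q$. For a uniformly random ordered pair of distinct $a,a'\in T$, concavity of $c\mapsto c(D-c)$ gives
$$\mathbb E\,|B_a\setminus B_{a'}|=\sum_{x\in X}\frac{c_x(D-c_x)}{D(D-1)}\le\frac{Db\,(D-Db/q)}{D(D-1)}=\frac{Db}{q}. \tag{3}$$

Place $H-L$ in $T$ by a uniformly random injection $\varphi$. For $u\in L$, let $A_u$ be the intersection of the $\delta$ sets $B_{\varphi(y)}$, where $y$ runs over the neighbours of $u$. Any vertex of $A_u$ can serve as $u$. Starting with one of these sets and applying (3) to each of the other $\delta-1$, we get
$$\mathbb E\,|A_u|\ge b-(\delta-1)\frac{Db}{q}=\frac{bw}{q}.$$
Fix $\varphi$ with $\sum_{u\in L}|A_u|\ge\ell bw/q$.

Consider the bipartite graph between $L$ and $X$ that joins each $u$ to the vertices of $A_u$. Its maximum degree is at most $\max\{b,\ell\}$. König's theorem [7] states that the edges of a bipartite graph of maximum degree $M$ can be partitioned into $M$ matchings. Hence, by Step B, our graph has a matching of size at least
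$$\frac{\ell bw}{q\max\{b,\ell\}}=\frac{w\min\{b,\ell\}}{q}\ge\frac{w\min\{w,\ell\}}{\delta n}\ge s.$$

Use this matching to place $s$ vertices of $L$ in $X$. Place the other $\ell-s$ vertices of $L$ on the $D-(n-\ell)=\ell-s$ unused vertices of $T$. Since $L$ is independent and $T$ is a blue clique, the result is a blue copy of $H$. This contradiction completes the proof of Theorem 1. ∎

**Remark.** For $k=3$, the inequality of Theorem 2 would read $R(C_3,H)\le n+m$. That is a conjecture of Sidorenko (see [8]). It is not needed for Theorem 1, and we do not prove it.

## References

1. S. Cambie and A. Freschi, *A general bound on $R(C_k,H)$*, arXiv:2606.11174 (2026).
2. S. Cambie, A. Freschi, P. Morawski, K. Petrova and A. Pokrovskiy, *Ramsey number of a cycle versus a graph of a given size*, arXiv:2601.10238 (2026).
3. P. Erdős, R. J. Faudree, C. C. Rousseau and R. H. Schelp, *Ramsey size linear graphs*, Combin. Probab. Comput. 2 (1993), 389–399.
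4. W. Goddard and D. J. Kleitman, *An upper bound for the Ramsey numbers $r(K_3,G)$*, Discrete Math. 125 (1994), 177–182.
5. R. Häggkvist, *On the path-complete bipartite Ramsey number*, Discrete Math. 75 (1989), 243–245.
6. C. J. Jayawardene, *Ramsey numbers related to small cycles*, PhD thesis, University of Memphis, 1999.
7. D. König, *Über Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre*, Math. Ann. 77 (1916), 453–465.
8. S. P. Radziszowski, *Small Ramsey numbers*, Electron. J. Combin., Dynamic Survey DS1.
9. N. Sauer and J. Spencer, *Edge disjoint placement of graphs*, J. Combin. Theory Ser. B 25 (1978), 295–302.
10. A. F. Sidorenko, *The Ramsey number of an $n$-edge graph versus triangle is at most $2n+1$*, J. Combin. Theory Ser. B 58 (1993), 185–196.
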